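\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Starshaped counterexamples to a nonlocal Liouville property]{Starshaped counterexamples to the Liouville property of some nonlocal problems}
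\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$\int_{\R^N\setminus K}J(x-y)(u(y)-u(x))\dd y+f(u(x))=0,\quad x\in\R^N\setminus K,$$
with $K$ compact and $f$ bistable. Brasseur, Coville, Hamel and Valdinoci conjectured that, when $K$ is starshaped, a solution with values in $[0,1]$ which tends to $1$ at infinity must be constant. We disprove this in every dimension $N\ge2$. For every kernel with finite moments of all orders and every small multiple of any bistable nonlinearity, we construct a smooth starshaped obstacle with a nonconstant Lipschitz solution. No moment of finite order suffices for this conclusion. We also prove that the conjecture does hold for continuous solutions if the kernel decays slowly. In the plane, for kernels proportional to $(1+|z|^2)^{-p/2}$, the threshold is exactly $p=4$.
\end{abstract}

\maketitle
\tableofcontents

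\section{Introduction}

\subsection{A nonlocal problem outside a starshaped obstacle}
Let $N\ge 2$, let $K\subset\R^N$ be compact and put $\Omega:=\R^N\setminus K$. We consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
Lu+f(u)=0&\text{in }\overline\Omega,\\[2pt]
0\le u\le 1&\text{in }\overline\Omega,\\[2pt]
u(x)\to1&\text{as }|x|\to\infty,
\end{array}\right.
\end{equation}
where $f$ is bistable and
$$Lu(x):=\int_\Omega J(x-y)(u(y)-u(x))\dd y.$$
Its solutions are steady states of a population which disperses by jumps and cannot settle in $K$. We say that the \emph{Liouville property} holds if $u\equiv1$ is the only solution of \eqref{P} in $C(\overline\Omega)$. This property governs whether an invasion front recovers its shape after passing the obstacle; see \cite{BC2} and, for convex obstacles, \cite{QLS}.

For the Laplacian with Neumann boundary conditions, Berestycki, Hamel and Matano \cite{BHM} proved the Liouville property for starshaped and for directionally convex obstacles, and they showed that it can fail for simply connected ones. Its stability under smooth perturbations is due to Bouhours \cite{Bou}.

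For \eqref{P}, Brasseur, Coville, Hamel and Valdinoci \cite{BCHV} proved the Liouville property for convex obstacles and, under a flatness assumption on $f$, for their small H\"older perturbations. When $K$ is convex and $\max f'<1/2$, their result covers all measurable solutions. They conjectured that this last statement extends to every starshaped compact obstacle \cite[Section 2]{BCHV}.

The work closest to ours is that of Brasseur and Coville \cite{BC}, who gave a nonlocal counterexample with a smooth simply connected obstacle. Up to a change of scale, their data are $(J,\lambda f)$ with $\lambda$ small and $J\in L^2$ compactly supported and radially non-increasing. Their obstacle, like the one in \cite{BHM}, is a shell pierced by a thin channel, so it is not starshaped. They asked which geometric assumptions on $K$ are optimal for the Liouville property. To our knowledge, the starshaped case has remained undecided.

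We show that the nonlocal problem departs here from the local one. Starshaped obstacles can block the population, and whether they do depends on the tail of $J$.

\subsection{Main results}
Throughout the paper, we assume that
\begin{equation}\label{HJ}
J\in W^{1,1}(\R^N)\text{ is non-negative and radial},\quad \int_{\R^N} J=1,\quad\int_{\R^N}|z|J(z)\dd z<\infty,
\end{equation}
and that $f\in C^1([0,1])$ satisfies, for some $\theta\in(0,1)$,
\begin{equation}\label{Hf}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\[3pt]
f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad \int_0^1f>0.
\end{array}\right.
\end{equation}
We set $\JJ(x):=\int_\Omega J(x-y)\dd y$. A \emph{smooth starshaped obstacle} is a set
$$K=\{r\omega\,;\ \omega\in\Sp,\ 0\le r\le r_K(\omega)\},\qquad r_K\in C^\infty(\Sp),\quad r_K>0.$$
Such a set is diffeomorphic to a closed ball and has a connected complement.

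We say that the pair $(J,f)$ \emph{admits starshaped counterexamples} if there is $\lambda_0>0$ with the following property. For each $\lambda\in(0,\lambda_0]$, there is a smooth starshaped obstacle $K$ such that
\begin{equation}\label{flat}
\lambda\max_{[0,1]}f'<\min\Big\{\frac12,\ \inf_\Omega\JJ\Big\},
\end{equation}
and such that \eqref{P}, with $\lambda f$ in place of $f$, has a positive Lipschitz solution $u$ with $\min u<\theta$. Under \eqref{flat}, the data meet all the hypotheses of the conjecture in \cite{BCHV}. Moreover, every measurable solution is then continuous \cite[Lemma 3.2]{BCHV}, so the failure cannot be attributed to a lack of regularity.

\begin{theorem}\label{T1}
Let $N\ge2$ and assume \eqref{HJ}. Suppose that $\int|z|^qJ(z)\dd z<\infty$ for all $q>0$. Then $(J,f)$ admits starshaped counterexamples for every $f$ satisfying \eqref{Hf}.

If $J$ is compactly supported and $\eta>0$ is given, the obstacles can moreover be chosen so that $B_r\subset K\subset B_{(1+\eta)r}$ for some $r>0$, with $\lambda_0$ depending on $\eta$.
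\end{theorem}

Theorem \ref{T1} disproves the conjecture. It covers all the data considered in \cite[Theorem 1.2]{BC} and replaces ``simply connected'' by ``starshaped''. It requires neither monotonicity nor compact support of $J$. When $f$ is nearly balanced, much less decay is needed.

\begin{theorem}\label{T2}
Let $N\ge2$ and assume \eqref{HJ}. Suppose that $\int|z|^qJ(z)\dd z<\infty$ for some $q>2N-2$. Then, for each $\gamma>0$, there is $\delta>0$ such that $(J,f)$ admits starshaped counterexamples whenever $f$ satisfies \eqref{Hf} and
$$\int_\theta^1f\ge\gamma\max_{[0,1]} f',\qquad \int_0^1f\le\delta\max_{[0,1]} f'.$$
\end{theorem}

In the opposite direction, slow decay restores the Liouville property. No regularity of $K$ and no smallness of $f$ are needed for this.

\begin{theorem}\label{T3}
Let $N\ge2$ and assume \eqref{HJ} and \eqref{Hf}. Suppose that, for some $p\ge2N$, the function $|z|^pJ(z)$ is non-decreasing in $|z|$ and
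\begin{equation}\label{Poh}
2N\int_s^1f+(p-2N)(1-s)f(s)>0\quad\text{for all }s\in[0,1).
\end{equation}
Then the Liouville property holds for every compact set $K$ which is starshaped with respect to a point. Condition \eqref{Poh} is automatically satisfied if $p=2N$.
\end{theorem}

To compare these results, let $J_p$ be the multiple of $(1+|z|^2)^{-p/2}$ with unit mass, where $p>N+1$. Let $f_\theta(s):=s(1-s)(s-\theta)$, where $0<\theta<1/2$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] If $p\le2N$, the Liouville property holds for $J_p$, every $f$ satisfying \eqref{Hf} and every starshaped compact obstacle.
\item[(ii)] If $p>3N-2$, then $(J_p,f_\theta)$ admits starshaped counterexamples for $\theta$ close to $1/2$.
\item[(iii)] For every $p$ there is $\theta$ such that the Liouville property holds for $(J_p,\lambda f_\theta)$, every $\lambda>0$ and every starshaped compact obstacle.
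\end{enumerate}
In particular, when $N=2$, the Liouville property holds for $J_p$, all $f$ and all starshaped compact obstacles if and only if $p\le4$.
\end{cor}

By (iii), in no dimension can the hypothesis of Theorem \ref{T1} be replaced by the finiteness of a single moment. By (i), the exponent $2N-2$ in Theorem \ref{T2} cannot be lowered when $N=2$.

\begin{rem}
When $N\ge3$, we do not know whether $J_p$ admits starshaped counterexamples with some $f$ in the range $2N<p\le3N-2$. We also do not treat directionally convex obstacles, or the operator built on the geodesic distance in \cite{BC}.
\end{rem}

Here is the idea of the construction. We cut two long radial grooves into a large ball. The first one is empty. The second one is $m^3$ times wider, but it is so densely filled with thin radial blades that only a fraction $m^{-2}$ of it is free. Its free volume is therefore $m$ times that of the first groove. Its conductance, which is \emph{quadratic} in the free fraction, is $m$ times smaller.

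Near the bottom, jumps across the wall tie the two grooves together. A transition from $0$ to $1$ must then pay both for the conductance of the first groove and for the volume of the second, which is expensive. Further out, the grooves have drifted apart and each one can switch cheaply on its own: slowly in the first, abruptly in the second. So the pair of grooves has a bottleneck, although each of them widens outwards.

Trapping a local minimiser of the energy behind a bottleneck is an idea that goes back to Matano \cite{Mat}, and it is used in \cite{BHM,BC}. We take from \cite{BC} the use of convexity to obtain lower semicontinuity, and from \cite{BCHV} the argument for the regularity of solutions. Weights obtained as weak limits of characteristic functions appear in the nonlocal homogenisation results of Pereira and Rossi \cite{PR}. Theorem \ref{T3} is an argument of Pohozaev type \cite{Poh}. Dilations were combined with the monotonicity of a kernel along rays by Ros-Oton and Serra \cite{RS}, for Dirichlet problems in bounded domains.

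Section \ref{S2} collects the variational tools. In Section \ref{S3} we define the grooves and the obstacles, and in Section \ref{S4} we establish the energy barrier. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}. Theorem \ref{T3} and Corollary \ref{cor} are proved in Section \ref{S6}.

\subsection*{Notations}
We write $B_r$ for the open ball of radius $r$ centred at the origin, $|E|$ for the Lebesgue measure of $E$, and $\ws$ for weak-$*$ convergence in $L^\infty$. We write $J(z)=j(|z|)$. By \eqref{HJ}, we may take $j$ continuous in $(0,\infty)$. We set
$$I(r):=\int_r^\infty j(s)\dd s\quad\text{for }r>0,$$
and we fix $r_0>0$ with $j(r_0)>0$. A \emph{weight} is a measurable function $\rho:\R^N\to[0,1]$.

\section{Preliminaries}\label{S2}

We work with $v=1-u$ and with the potential
$$W(s):=\int_{1-s}^1f,\qquad W^*:=W(1-\theta)=\int_\theta^1f.$$
The equation $Lu+\lambda f(u)=0$ becomes $Lv=\lambda W'(v)$. Theorems \ref{T1} and \ref{T2} are unchanged if $f$ is multiplied by a positive constant, so \emph{we assume that $\max f'=1$ until the end of Section \ref{S5}}. By \eqref{Hf}, there is $c_f>0$ such that, in $[0,1]$,
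\begin{equation}\label{W}
c_fs^2\le W(s)\le W^*\le1,\qquad W''\ge-1,\qquad W(1)=\int_0^1f<W^*.
\end{equation}
For a weight $\rho$, a measurable set $A$ and a measurable function $v$ with values in $[0,1]$, let
\begin{align*}
\D_\rho(v;A)&:=\frac14\iint_{A\times A}J(x-y)(v(x)-v(y))^2\rho(x)\rho(y)\dd x\dd y,\\
\E_{\rho,\lambda}(v)&:=\D_\rho(v;\R^N)+\lambda\int_{\R^N}\rho\,W(v).
\end{align*}
We write $\E_{\Omega,\lambda}$ when $\rho=\one_\Omega$. If $v\in L^2(A)$, then
\begin{equation}\label{expand}
\D_\rho(v;A)=\frac12\int_A\big(J*(\rho\one_A)\big)\rho v^2-\frac12\iint_{A\times A}J(x-y)(\rho v)(x)(\rho v)(y)\dd x\dd y.
\end{equation}
For bounded $g$, the function $J*g$ is Lipschitz with constant $\|\nabla J\|_1\|g\|_\infty$. Consequently,
\begin{equation}\label{unif}
g_n\ws g\text{ with all }g_n-g\text{ supported in one ball}\ \Longrightarrow\ J*g_n\to J*g\text{ uniformly in }\R^N.
\end{equation}

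The first lemma will give both the existence of minimisers and the passage from weights to obstacles.

\begin{lemma}\label{lsc}
Let $\rho_n\ws\rho$ be weights which vanish outside a measurable set $S$, and suppose that $\inf_SJ*\rho>\lambda$. Let $v_n:\R^N\to[0,1]$ be measurable. Then there is $v:\R^N\to[0,1]$ such that, along a subsequence,
$$\rho_nv_n\ws\rho v\qquad\text{and}\qquad\E_{\rho,\lambda}(v)\le\liminf_{n\to\infty}\E_{\rho_n,\lambda}(v_n).$$
\end{lemma}

\begin{proof}
A weak-$*$ limit of $\rho_nv_n$ lies between $0$ and $\rho$, so it has the form $\rho v$. Fix $r>0$. Take $r'>r$ so large that $g:=J*(\rho\one_{B_{r'}})>\lambda$ in $S\cap B_r$. By \eqref{W}, the function
$$\Psi(x,s):=\tfrac12g(x)s^2+\lambda\one_{B_r}(x)W(s)$$
is convex in $s$ for each $x\in S$. By \eqref{expand} and \eqref{unif},
\begin{align*}
\E_{\rho_n,\lambda}(v_n)&\ge\D_{\rho_n}(v_n;B_{r'})+\lambda\int_{B_r}\rho_nW(v_n)\\
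&=\int_{B_{r'}}\rho_n\Psi(x,v_n)-\frac12\iint_{B_{r'}\times B_{r'}}J(x-y)(\rho v)(x)(\rho v)(y)\dd x\dd y+o(1).
\end{align*}
Convexity gives $\rho_n\Psi(x,v_n)\ge\rho_n\Psi(x,v)+\partial_s\Psi(x,v)(\rho_nv_n-\rho_nv)$, and the right-hand side converges weakly-$*$ to $\rho\Psi(x,v)$. Hence
$$\liminf_{n\to\infty}\E_{\rho_n,\lambda}(v_n)\ge\D_\rho(v;B_r)+\lambda\int_{B_r}\rho\,W(v).$$
It remains to let $r\to\infty$.
\end{proof}

\begin{lemma}\label{EL}
Let $K$ be a smooth starshaped obstacle with $\inf_\Omega\JJ>\lambda$, and let $v:\Omega\to[0,1]$ have finite energy. Suppose that, for every $\tilde v:\Omega\to[0,1]$ equal to $v$ outside a bounded set,
$$\E_{\Omega,\lambda}(v+t(\tilde v-v))\ge\E_{\Omega,\lambda}(v)\quad\text{for all small }t>0.$$
Then $u=1-v$ agrees a.e.\ with a positive Lipschitz solution of \eqref{P} with nonlinearity $\lambda f$.
\end{lemma}

\begin{proof}
Let $g:=-Lv+\lambda W'(v)$. Differentiating at $t=0$ gives $\int_\Omega g(\tilde v-v)\ge0$. Thus $g\ge0$ a.e.\ in $\{v<1\}$ and $g\le0$ a.e.\ in $\{v>0\}$. Since $W'(0)=W'(1)=0$, we also have $g\ge0$ in $\{v=1\}$ and $g\le0$ in $\{v=0\}$. So $g=0$, that is,
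$$\JJ(x)v(x)+\lambda W'(v(x))=J*(v\one_\Omega)(x)\quad\text{for a.e. }x\in\Omega.$$
Subtracting this identity at two points and using $W''\ge-1$, we get
$$\Big(\inf_\Omega\JJ-\lambda\Big)|v(x)-v(y)|\le2\|\nabla J\|_1|x-y|.$$
Therefore $v$ has a Lipschitz representative, which solves the equation in all of $\overline\Omega$. By \eqref{W} it belongs to $L^2(\Omega)$, so it tends to $0$ at infinity.

Finally, suppose that $u(x)=0$. The equation gives $\int_\Omega J(x-y)u(y)\dd y=0$, so $u$ vanishes at the point $x+r_0x/|x|\in\Omega$. Iterating this contradicts $u\to1$.
\end{proof}

\section{Construction of a family of obstacles}\label{S3}

\subsection{The parameters}\label{S31}
Fix $b>0$ such that $4Nb<r_0$ and
\begin{equation}\label{b}
j(r)\ge j(r_0)/2\quad\text{whenever }|r-r_0|\le4Nb.
\end{equation}
In Sections \ref{S3} and \ref{S4}, the positive constants $c$ and $C$ depend only on $N$ and $J$.

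The construction involves an integer $m\ge1$ and real numbers $\eps,w,\eta,R,k$ such that
$$0<\eps\le1,\qquad 0<w\le\eta\le1,\qquad R\ge1+\eps+3w,$$
$$k>3N-3,\qquad\int_{\R^N}|z|^{k-N+1}J(z)\dd z<\infty.$$
They will be chosen in Subsection \ref{S43}. The conditions on $k$ imply that $k>3$, that $J$ has a finite second moment, and that $r^kI(r)\to0$ as $r\to\infty$. We put
$$\kappa_1:=1+\eps+w<\kappa_2:=R-w.$$

Once these parameters are fixed, we choose a sequence of pairs of lengths $(d,\ell)$. There are two cases.
\begin{enumerate}
\item[(a)] \emph{$J$ is compactly supported.} Let $a_*:=\sup\{r\,;\ j(r)>0\}$. We take $d:=a_*/\kappa_2$ and let $\ell\to\infty$.
\item[(b)] \emph{$J$ is not compactly supported.} The function $r^kI(r)$ is continuous, positive and tends to $0$. Maximising it over the half-lines $[n,\infty)$, we find arbitrarily large numbers $a$ such that
\begin{equation}\label{tail}
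I(r)\le(a/r)^kI(a)\quad\text{for all }r\ge a.
\end{equation}
We let $a\to\infty$ through such values, and we define $d$ and $\ell$ by
\begin{equation}\label{dl}
\kappa_1d=a,\qquad m\ell^2I(a)=1.
\end{equation}
\end{enumerate}
In both cases $\ell\to\infty$ and $\ell/d\to\infty$; in case (b), this is because $a^2I(a)\to0$. The expressions ``for $\ell$ large'' and $o(1)$ refer to this sequence, the other parameters being fixed. Finally, we set
$$\Lambda:=\ell/\eps.$$

\subsection{The two grooves}
Consider the following boxes of $\R^{N-1}$, which are intervals if $N=2$:
$$\Sigma_1:=[-b,0]\times[0,b]^{N-2},\qquad\Sigma_2:=[d,d+m^3b]\times[0,b]^{N-2}.$$
On their union, $|\xi|=o(\Lambda)$. We take $\ell$ so large that $|\xi|\le\Lambda$ there. We parametrise the rays issued from the origin by
$$y_\xi(t):=(t,\,t\xi/\Lambda),\qquad\text{so that}\qquad\mathrm{d}y=(t/\Lambda)^{N-1}\dd t\dd\xi.$$
The grooves, the weight that they carry, and their bottom part are
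$$G_i:=\{y_\xi(t)\,;\ t\ge\Lambda,\ \xi\in\Sigma_i\},\qquad\rho_0:=\one_{G_1}+m^{-2}\one_{G_2},$$
$$A_i:=G_i\cap\{x_1\le\Lambda+\ell\},\qquad A:=A_1\cup A_2.$$
For $\tau\ge1$, we have
\begin{equation}\label{vol}
V(\tau):=\int_{\{x_1\le\tau\Lambda\}}\rho_0=(1+m)\,b^{N-1}\Lambda\,\frac{\tau^N-1}{N}.
\end{equation}
In particular, $V_A:=\int_A\rho_0=V(1+\eps)$ satisfies $c\,m\ell\le V_A\le Cm\ell$.

The next lemma bounds from below the interaction between a point and a bundle of rays.

\begin{lemma}\label{ray}
Let $x=y_{\xi_0}(t)\in G_1\cup G_2$, and let $U=[t_0,t_0+\ell]$ contain $t$, with $t_0\ge\Lambda$. Let $\Sigma\subset\Sigma_1\cup\Sigma_2$ be measurable and let $\alpha>0$ satisfy $(t/\Lambda)|\xi-\xi_0|\le\alpha$ for all $\xi\in\Sigma$. Then
$$\int_{\{y_\xi(s)\,;\ s\in U,\ \xi\in\Sigma\}}J(x-y)\dd y\ge\frac12\,|\Sigma|\Big(\frac{t_0}{\Lambda}\Big)^{N-1}\big(I(\alpha)-I(\ell/2)\big).$$
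\end{lemma}

\begin{proof}
We may assume that $\alpha<\ell/2$. For $\xi\in\Sigma$, the function $r(s):=|x-y_\xi(s)|$ is $2$-Lipschitz. It is at most $\alpha$ at $s=t$, and at least $\ell/2$ at one endpoint of $U$. Hence
$$\int_Uj(r(s))\dd s\ge\frac12\int_Uj(r(s))|r'(s)|\dd s\ge\frac12\int_\alpha^{\ell/2}j.$$
The result follows by integrating in $\xi$, since $s\ge t_0$ in $U$.
\end{proof}

Let us apply this with $t_0=t$ and $\alpha=Nb$, taking for $\Sigma$ a cube of side $b\Lambda/t$ which contains $\xi_0$ and lies in the same box $\Sigma_i$. Since $I(Nb)>0$, we obtain
\begin{equation}\label{mass}
\inf_{G_1\cup G_2}J*\rho_0\ge c\,m^{-2}\quad\text{for $\ell$ large}.
\end{equation}

\subsection{From weights to obstacles}
Let $\sigma\in(0,1]$, and let $\bar R$ be such that $A\subset B_{\bar R}$. We define
\begin{equation}\label{rho}
\rho:=\sigma\rho_0\,\one_{B_{\bar R}}+\one_{\R^N\setminus B_{\bar R}},\qquad S:=G_1\cup G_2\cup(\R^N\setminus B_{\bar R}).
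\end{equation}

\begin{lemma}\label{approx}
There are smooth starshaped obstacles $K_n$, with $B_\Lambda\subset K_n\subset\overline{B_{\bar R}}$, whose complements $\Omega_n$ satisfy $\Omega_n\subset S$ and $\one_{\Omega_n}\ws\rho$.
\end{lemma}

\begin{proof}
Let $\Theta_i\subset\Sp$ be the open set of directions of the interior points of $G_i$, and let $\Theta:=\Theta_1\cup\Theta_2$. Cut $\Theta_1$ and $\Theta_2$ into pieces of diameter less than $1/n$. In each piece of $\Theta_1$ keep a proportion $\sigma$ of the measure, and in each piece of $\Theta_2$ keep a proportion $\sigma m^{-2}$. This gives sets $E_n\subset\Theta$ such that $\one_{E_n}\ws\sigma\one_{\Theta_1}+\sigma m^{-2}\one_{\Theta_2}$. Choose $\chi_n\in C_c^\infty(\Theta,[0,1])$ with $\|\chi_n-\one_{E_n}\|_{L^1(\Sp)}\to0$, and set
$$r_{K_n}(\omega):=\bar R-\chi_n(\omega)\big(\bar R-\Lambda/\omega_1\big).$$
This function is smooth. It lies between $\Lambda/\omega_1$ and $\bar R$ in $\Theta$, and it equals $\bar R$ elsewhere. The inclusions follow. Moreover, $\Omega_n\cap B_{\bar R}$ differs from $\{r\omega\,;\ \omega\in E_n,\ \Lambda/\omega_1<r<\bar R\}$ by a set whose measure tends to $0$. This gives the convergence.
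\end{proof}

\section{Construction of an energy barrier}\label{S4}

\subsection{A Poincar\'e inequality at the bottom of the grooves}
Let $\langle v\rangle:=V_A^{-1}\int_A\rho_0v$. The following inequality says that $A$ behaves like a single rod of length $\ell$, with density of order $m$ and conductance of order $1$.

\begin{prop}\label{Poinc}
There is $C_1=C_1(N,J)$ such that, for $\ell$ large and every measurable $v:A\to[0,1]$,
$$\int_A\rho_0(v-\langle v\rangle)^2\le C_1m\ell^2\,\D_{\rho_0}(v;A).$$
\end{prop}

\begin{proof}
We write $\D:=\D_{\rho_0}(v;A)$.

\step{Step 1: The first groove}
Let $n:=\lceil\ell/b\rceil$ and $h:=\ell/n\in[b/2,b]$. Cut $A_1$ by hyperplanes $\{x_1=\mathrm{const}\}$ into consecutive blocks $P_1,\dots,P_n$ of length $h$. Each block has measure at least $b^N/2$. Let $v_i$ be the average of $v$ over $P_i$, and let $\nu:=\lfloor r_0/h\rfloor\ge1$. We call $i$ and $i'$ \emph{linked} if $|i-i'|\in\{\nu,\nu+1\}$.

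Let $i,i'$ be linked, $x\in P_i$ and $y\in P_{i'}$. Then $|x_1-y_1|$ differs from $r_0$ by at most $2b$. The remaining coordinates of $x$ and $y$ lie in $2\Sigma_1$, which has diameter at most $2Nb$. So \eqref{b} gives $J(x-y)\ge j(r_0)/2$. Moreover,
$$\iint_{P_i\times P_{i'}}(v(x)-v(y))^2\dd x\dd y\ge|P_{i'}|\int_{P_i}(v-v_i)^2+|P_i||P_{i'}|(v_i-v_{i'})^2.$$
For $\ell$ large, $n\ge2\nu+1$. For each $i<n$, one of the indices $i+\nu+1$ and $i-\nu$ then lies in $\{1,\dots,n\}$, and it is linked to both $i$ and $i+1$. Summing over the linked pairs, we obtain
$$\sum_{i=1}^n\int_{P_i}(v-v_i)^2+\sum_{i=1}^{n-1}(v_{i+1}-v_i)^2\le C\D.$$
Let $T:=[\min_iv_i,\max_iv_i]$ and $\phi(x):=\mathrm{dist}(v(x),T)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{first}
|T|^2\le C\ell\,\D\qquad\text{and}\qquad\int_{A_1}\phi^2\le C\D.
\end{equation}

\step{Step 2: A transfer inequality}
Let $F,F'\subset A$ and $\beta>0$. Suppose that $\int_FJ(x-y)\rho_0(y)\dd y\ge\beta$ for every $x\in F'$. We multiply the inequality $\phi(x)^2\le2(v(x)-v(y))^2+2\phi(y)^2$ by $J(x-y)\rho_0(x)\rho_0(y)$ and integrate over $F'\times F$. Since $J*\rho_0\le1$, we get
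\begin{equation}\label{transfer}
\int_{F'}\rho_0\phi^2\le\frac1\beta\Big(8\D+2\int_F\rho_0\phi^2\Big).
\end{equation}

\step{Step 3: The second groove}
We claim that, for $\ell$ large,
\begin{equation}\label{second}
\int_{A_2}\rho_0\phi^2\le Cm\ell^2\,\D.
\end{equation}
In this step, Lemma \ref{ray} is used with $U=[\Lambda,\Lambda+\ell]$.

Consider first case (b), in which $d\to\infty$. For $\ell$ large, $\xi_0\in\Sigma_2$ and $\xi\in\Sigma_1$, we have
$$(1+\eps)|\xi-\xi_0|\le(1+\eps)\big(d+(m^3+N)b\big)\le\kappa_1d=a.$$
Also, $I(\ell/2)=o(\ell^{-2})=o(I(a))$ by \eqref{dl}. By Lemma \ref{ray}, inequality \eqref{transfer} holds with $F=A_1$, $F'=A_2$ and $\beta=b^{N-1}I(a)/4=b^{N-1}/(4m\ell^2)$. Together with \eqref{first}, this gives \eqref{second}.

In case (a), we have $(1+\eps)d<a_*$. Choose $b'>0$ such that $b/b'$ is an integer and
$$\alpha:=(1+\eps)(d+Nb')<a_*.$$
Cut $\Sigma_2$ in its first coordinate into consecutive slabs $\Sigma^1,\Sigma^2,\dots$ of thickness $b'$, starting from the face $\xi_1=d$. Put $\Sigma^0:=\Sigma_1$, and let $F_i$ be the part of $A$ lying on the rays $y_\xi$ with $\xi\in\Sigma^i$. For $i\ge1$ and $\xi_0\in\Sigma^i$, there is a cube of side $b'$ in $\Sigma^{i-1}$ all of whose points are within distance $d+Nb'$ of $\xi_0$. Hence, for $\ell\ge2a_*$, Lemma \ref{ray} gives \eqref{transfer} with $F=F_{i-1}$, $F'=F_i$ and
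$$\beta=\tfrac12m^{-2}(b')^{N-1}I(\alpha)>0.$$
Neither $\beta$ nor the number of slabs depends on $\ell$. By induction, $\int_{A_2}\rho_0\phi^2\le C'\D$ for some $C'$ independent of $\ell$ and $v$. This implies \eqref{second} for $\ell$ large.

\step{Step 4: Conclusion}
Since $|v-v_1|\le|T|+\phi$ and $V_A\le Cm\ell$, estimates \eqref{first} and \eqref{second} yield
$$\int_A\rho_0(v-\langle v\rangle)^2\le\int_A\rho_0(v-v_1)^2\le2V_A|T|^2+2\int_A\rho_0\phi^2\le Cm\ell^2\,\D.\qedhere$$
\end{proof}

We now define
$$\lambda_0:=\frac{2}{C_1m\ell^2}.$$
Since $W'(1-\theta)=0$ and $W''\ge-1$, we have $W(s)\ge W^*-\frac12(s-1+\theta)^2$ in $[0,1]$. Proposition \ref{Poinc} thus gives the \emph{barrier}
\begin{equation}\label{barrier}
\langle v\rangle=1-\theta\quad\Longrightarrow\quad\D_{\rho_0}(v;A)+\lambda_0\int_A\rho_0W(v)\ge\lambda_0W^*V_A.
\end{equation}

\subsection{A competitor of low energy}
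Let $\psi_1$ and $\psi_2$ be the continuous functions on $\R$ which equal $1$ in $(-\infty,R\Lambda]$, then decrease affinely to $0$, and vanish afterwards. The interval of decrease has length $\eta R\Lambda$ for $\psi_1$ and $w\Lambda$ for $\psi_2$. We set
$$v_0(x):=\psi_1(x_1)\one_{G_1}(x)+\psi_2(x_1)\one_{G_2}(x).$$
Then $v_0=1$ in $A$, and $v_0(x)=0$ if $x_1\ge(1+\eta)R\Lambda$, hence if $x_1\ge 2R\Lambda$.

\begin{prop}\label{upper}
We have
\begin{equation}\label{ratio}
\begin{aligned}
\frac{\E_{\rho_0,\lambda_0}(v_0)}{\lambda_0V_A}\le{}&W(1)\,\frac{R^N-1}{(1+\eps)^N-1}\\
&+C\bigg[\frac{\eps R^{N-2}}{\eta}+\frac{R^{2N-1}}{\eps}\Big(\frac{\kappa_1}{\kappa_2}\Big)^k+\frac{wR^{N-1}}{\eps}+\frac{R^N}{m\eps w}\bigg]+o(1).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Recall that $V_A\ge c\,m\eps\Lambda$ and note that $\lambda_0V_A\ge c/\ell$.

\step{Step 1: The potential term}
We have $v_0=1$ in the grooves as long as $x_1\le R\Lambda$. The two transition zones have $\rho_0$-measure at most $CR^N\Lambda$ and $CmR^{N-1}w\Lambda$, respectively. As $W\le1$, it follows from \eqref{vol} that
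$$\frac1{V_A}\int\rho_0W(v_0)\le W(1)\,\frac{R^N-1}{(1+\eps)^N-1}+C\Big(\frac{R^N}{m\eps}+\frac{wR^{N-1}}{\eps}\Big).$$

\step{Step 2: Jumps within one groove}
A pair of points of $G_i$ contributes only if one of them lies in $\{x_1\le2R\Lambda\}$. In that region, the cross-sections of $G_i$ have measure at most $(2R)^{N-1}|\Sigma_i|$. Since $\int(\psi_i(t+z_1)-\psi_i(t))^2\dd t\le z_1^2\int(\psi_i')^2$, we obtain
$$\iint_{G_i\times G_i}J(x-y)(v_0(x)-v_0(y))^2\dd x\dd y\le2(2R)^{N-1}|\Sigma_i|\int_{\R^N}z_1^2J(z)\dd z\int_\R(\psi_i')^2.$$
In $G_2\times G_2$ the weight is $m^{-4}$, while $|\Sigma_2|=m^3b^{N-1}$. Therefore,
$$\D_{\rho_0}(v_0;G_1)+\D_{\rho_0}(v_0;G_2)\le\frac C\ell\Big(\frac{\eps R^{N-2}}{\eta}+\frac{\eps R^{N-1}}{mw}\Big).$$

\step{Step 3: Jumps between the grooves}
Let $x=y_\xi(t)\in G_1$ and $y=y_{\xi'}(s)\in G_2$ be such that $v_0(x)\ne v_0(y)$. Then $\max\{t,s\}>R\Lambda$ and $\min\{t,s\}\le2R\Lambda$. If $s\ge\kappa_2\Lambda$, then $y_2-x_2\ge sd/\Lambda\ge\kappa_2d$. Otherwise $t>R\Lambda$ and $t-s\ge w\Lambda$, which exceeds $\kappa_2d$ for $\ell$ large. So
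$$|x-y|\ge\kappa_2d$$
for all such pairs. In case (a) we have $\kappa_2d=a_*$, and these pairs contribute nothing.

Consider case (b). If $\max\{t,s\}>3R\Lambda$, then $|x-y|\ge\Lambda$. Because $J$ has a finite second moment, the pairs of this kind contribute at most
$$V(2R)\int_{|z|\ge\Lambda}J(z)\dd z=O(\Lambda)\,o(\Lambda^{-2})=o(1/\ell).$$
To treat the remaining pairs, fix $\xi$ and $\xi'$. The linear map $(t,s)\mapsto y_{\xi'}(s)-y_\xi(t)$ sends $\R^2$ onto a plane through the origin. Its Jacobian is at least $|\xi_1'-\xi_1|/\Lambda\ge d/\Lambda$, as one sees from the first two coordinates. Using polar coordinates in this plane, we get
$$\iint_{\{|y_{\xi'}(s)-y_\xi(t)|\ge\kappa_2d\}}J\big(y_{\xi'}(s)-y_\xi(t)\big)\dd t\dd s\le\frac{2\pi\Lambda}{d}\int_{\kappa_2d}^\infty rj(r)\dd r.$$
By \eqref{tail} and \eqref{dl},
$$\int_{\kappa_2d}^\infty rj(r)\dd r=\kappa_2d\,I(\kappa_2d)+\int_{\kappa_2d}^\infty I(r)\dd r\le2\kappa_2d\Big(\frac{\kappa_1}{\kappa_2}\Big)^k\frac1{m\ell^2}.$$
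For $t,s\le3R\Lambda$, the two volume elements give a factor of at most $(3R)^{2N-2}$. Integration in $(\xi,\xi')$ against the weight gives the factor $m^{-2}|\Sigma_1||\Sigma_2|=mb^{2N-2}$. Since $\kappa_2\le R$, these pairs contribute at most
$$\frac C\ell\,\frac{R^{2N-1}}{\eps}\Big(\frac{\kappa_1}{\kappa_2}\Big)^k,$$
with $C$ independent of $k$. Adding the three steps proves \eqref{ratio}.
\end{proof}

\subsection{Choice of the parameters}\label{S43}

\begin{prop}\label{choice}
Under the hypotheses of Theorem \ref{T1}, or under those of Theorem \ref{T2} with a suitable $\delta$, the parameters can be chosen so that, for $\ell$ large,
\begin{equation}\label{goal}
\E_{\rho_0,\lambda_0}(v_0)<\lambda_0W^*V_A\qquad\text{and}\qquad\lambda_0<\min\Big\{\frac12,\ \inf_{G_1\cup G_2}J*\rho_0\Big\}.
\end{equation}
In the case of Theorem \ref{T1}, we may prescribe $\eta\in(0,1]$ and take $R\le1+4\eta$.
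\end{prop}

\begin{proof}
The second inequality holds for $\ell$ large by \eqref{mass}, since $\lambda_0\to0$. We must make the right-hand side of \eqref{ratio} smaller than $W^*$.

In the case of Theorem \ref{T1}, every $k>3N-3$ is allowed. We take $R=1+\eps+3w\le5$ and we put $\omega_0:=(W^*-W(1))/6>0$. First choose $\eps\le\eta$ so that $C\eps5^{N-2}/\eta<\omega_0$. Next choose $w\le\eps$ so small that the first term on the right of \eqref{ratio} is less than $W(1)+\omega_0$, and that $CwR^{N-1}/\eps<\omega_0$. Finally, since $\kappa_1<\kappa_2$, we can choose $k$ and $m$ so large that each of the two remaining terms is less than $\omega_0$. The total is less than $W^*-\omega_0+o(1)$.

In the case of Theorem \ref{T2}, we have $W^*\ge\gamma$ and $W(1)\le\delta$. We take
$$k=q+N-1>3N-3,\qquad\eta=1,\qquad R\ge5,\qquad\eps=R^{(N+1-k)/2}<1.$$
As $\kappa_1/\kappa_2\le3/(R-1)$, the first two terms in the bracket of \eqref{ratio} are $O(R^{(3N-3-k)/2})$, uniformly in $w$. We choose $R$ large, then $w$ small, then $m$ large, so that $C$ times the bracket is less than $\gamma/2$. These choices do not depend on $f$. It remains to take $\delta$ so small that $\delta(R^N-1)/((1+\eps)^N-1)<\gamma/4$.
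\end{proof}

\section{Construction of continuous global solutions}\label{S5}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix the parameters as in Proposition \ref{choice}, and fix $\ell$ so large that \eqref{barrier} and \eqref{goal} hold. Let $\lambda=\sigma\lambda_0$ with $\sigma\in(0,1]$. Let $\rho$ and $S$ be given by \eqref{rho}, where $B_{\bar R}$ contains the support of $v_0$.

\step{Step 1: The barrier for the weight $\rho$}
In $A$ we have $\rho=\sigma\rho_0$. Since $W\ge0$, it follows from \eqref{barrier} that
\begin{equation}\label{barrier2}
\int_A\rho\,(v-1+\theta)=0\quad\Longrightarrow\quad\E_{\rho,\lambda}(v)\ge\sigma^2\lambda_0W^*V_A.
\end{equation}
On the other hand,
\begin{equation}\label{outer}
\E_{\rho,\lambda}(v_0)\le\sigma^2\E_{\rho_0,\lambda_0}(v_0)+\frac12\int_{\operatorname{supp}v_0}\int_{|y|\ge\bar R}J(x-y)\dd y\dd x.
\end{equation}
The last term tends to $0$ as $\bar R\to\infty$. By \eqref{goal}, we can fix $\bar R$ such that
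\begin{equation}\label{below}
\E_{\rho,\lambda}(v_0)<\sigma^2\lambda_0W^*V_A.
\end{equation}
We have $\rho\ge\sigma\rho_0$ everywhere. Also, $J*\rho\ge1/2$ outside $B_{\bar R}$, because a ball is convex and $J$ is radial. So \eqref{goal} gives $\inf_SJ*\rho>\lambda$.

\step{Step 2: Constrained minimisers}
Let $K_n$ and $\Omega_n$ be given by Lemma \ref{approx}. By \eqref{unif}, we have $\inf_{\Omega_n}J*\one_{\Omega_n}>\lambda$ for $n$ large, so $K_n$ satisfies \eqref{flat}. By \eqref{expand} and \eqref{unif}, we also have
$$\E_{\Omega_n,\lambda}(v_0)\to\E_{\rho,\lambda}(v_0).$$
We minimise $\E_{\Omega_n,\lambda}$ among the measurable functions $v:\R^N\to[0,1]$ such that
\begin{equation}\label{constr}
\int_{A\cap\Omega_n}(v-1+\theta)\ge0.
\end{equation}
The function $v_0$ belongs to this class. Lemma \ref{lsc}, applied to a minimising sequence with the fixed weight $\one_{\Omega_n}$, provides a minimiser $v_n$.

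\step{Step 3: The constraint is not active}
Suppose that $v_n$ gives equality in \eqref{constr} for infinitely many $n$. We apply Lemma \ref{lsc} with $\rho_n=\one_{\Omega_n}$ along these indices. It gives a function $v$ such that
$$\int_A\rho\,(v-1+\theta)=0\qquad\text{and}\qquad\E_{\rho,\lambda}(v)\le\lim_{n\to\infty}\E_{\Omega_n,\lambda}(v_0)=\E_{\rho,\lambda}(v_0).$$
This contradicts \eqref{barrier2} and \eqref{below}.

Hence, for $n$ large, $v_n$ satisfies \eqref{constr} strictly, and Lemma \ref{EL} applies to it. The function $u:=1-v_n$ is a positive Lipschitz solution of \eqref{P} with obstacle $K_n$ and nonlinearity $\lambda f$. The strict inequality in \eqref{constr} shows that $u<\theta$ at some point of $A$.

\step{Step 4: Compactly supported kernels}
The support of $v_0$ lies in a ball of radius $(1+o(1))(1+\eta)R\Lambda$ centred at the origin. If $J$ is compactly supported and $\ell$ is large, the last term of \eqref{outer} therefore vanishes for $\bar R=(1+2\eta)R\Lambda$. With this choice,
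$$B_\Lambda\subset K_n\subset\overline{B_{\bar R}},\qquad\bar R\le(1+2\eta)(1+4\eta)\Lambda.$$
Since $\eta$ can be taken arbitrarily small, the last assertion of Theorem \ref{T1} follows.
\end{proof}

\section{The Liouville property for slowly decaying kernels}\label{S6}

In this section, $\lambda=1$ and $f$ is no longer normalised. We still have $W>0$ in $(0,1]$, which shows that \eqref{Poh} holds when $p=2N$. The difficulty in proving Theorem \ref{T3} is that $u$ is only continuous and $K$ may be rough, so we cannot test the equation against $x\cdot\nabla u$.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $K$ is starshaped with respect to the origin. Then $\mu\Omega\subset\Omega$ for all $\mu\ge1$. Let $u\in C(\overline\Omega)$ solve \eqref{P}. We set $v:=1-u$ in $\Omega$ and $v:=0$ in $K$, so that
\begin{equation}\label{eqv}
\JJ v+W'(v)=J*v\quad\text{in }\Omega.
\end{equation}
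Below, constants may depend on $u$, $K$, $J$ and $f$.

\step{Step 1: Integrability}
At infinity, $v\to0$ and $\JJ\to1$. Also, $W''(0)=-f'(1)>0$. Hence \eqref{eqv} provides $\alpha\in(0,1)$ and $r>0$ such that $v\le\alpha J*v+\one_{B_r}$ in $\R^N$. By iteration,
$$v\le\sum_{n\ge0}\alpha^nJ^{*n}*\one_{B_r}.$$
Since $J$ has a finite first moment, $\int(1+|x|)\,J^{*n}*\one_{B_r}\le C(1+n)$. Therefore $\int(1+|x|)v<\infty$. In particular, the quantities
$$\D:=\D_{\one_\Omega}(v;\R^N)\qquad\text{and}\qquad\mathcal P:=\int_\Omega W(v)$$
are finite. Multiplying \eqref{eqv} by $v$ and using \eqref{expand}, we get
\begin{equation}\label{nehari}
2\D=-\int_\Omega vW'(v).
\end{equation}

\step{Step 2: The energy is stationary under dilations}
For $\mu\in(1,2)$, let $v_\mu(x):=v(\mu x)$ and $\varphi:=(v_\mu-v)\one_\Omega$. We claim that
\begin{equation}\label{stat}
\E_{\Omega,1}(v_\mu)-\E_{\Omega,1}(v)=o(\mu-1)\quad\text{as }\mu\downarrow1.
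\end{equation}
Put $\Phi(x,s):=\JJ(x)s+W'(s)-J*v(x)$. By \eqref{expand}, the left-hand side of \eqref{stat} equals
\begin{equation}\label{two}
\int_\Omega\int_{v(x)}^{v(\mu x)}\Phi(x,s)\dd s\dd x-\frac12\int_{\R^N}\varphi\,(J*\varphi).
\end{equation}

Let $x\in\Omega$. The segment $[x,\mu x]$ lies in $\Omega$, and $v$ is continuous on it. So every $s$ between $v(x)$ and $v(\mu x)$ equals $v(y)$ for some point $y$ of this segment. By \eqref{eqv}, $\Phi(y,s)=0$. Since $\Phi$ is Lipschitz in its first variable, we obtain
$$|\Phi(x,s)|\le2\|\nabla J\|_1(\mu-1)|x|.$$
The first term of \eqref{two} is thus bounded in absolute value by $C(\mu-1)\int|x||v_\mu-v|$. This is $o(\mu-1)$, by Step 1 and the continuity of dilations in $L^1(|x|\dd x)$.

For the second term, write $\varphi=v_\mu-v-v_\mu\one_K$. The function $v_\mu\one_K$ vanishes outside $K\setminus\mu^{-1}K$, a set of measure $(1-\mu^{-N})|K|$. Moreover, $J*v_\mu(x)=\mu^{-N}\int J(x-y/\mu)v(y)\dd y$. Hence
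$$\|J*\varphi\|_1\le(1-\mu^{-N})\big(|K|+\|v\|_1\big)+(1-\mu^{-1})\|\nabla J\|_1\int|y|v(y)\dd y\le C(\mu-1).$$
Finally, $\|\varphi\|_\infty\to0$ as $\mu\downarrow1$, because $u$ is continuous in $\overline\Omega$ and has a limit at infinity. This proves \eqref{stat}.

\step{Step 3: Conclusion}
The hypothesis on $J$ gives $J(z/\mu)\le\mu^pJ(z)$. We change variables, and then use $\mu\Omega\subset\Omega$ and $W\ge0$:
\begin{align*}
\E_{\Omega,1}(v_\mu)&=\frac{\mu^{-2N}}4\iint_{\mu\Omega\times\mu\Omega}J\Big(\frac{x-y}\mu\Big)(v(x)-v(y))^2\dd x\dd y+\mu^{-N}\int_{\mu\Omega}W(v)\\
&\le\mu^{p-2N}\D+\mu^{-N}\mathcal P.
\end{align*}
With \eqref{stat}, this yields $(p-2N)\D-N\mathcal P\ge0$. In view of \eqref{nehari}, we arrive at
$$\int_\Omega\Big(2NW(v)+(p-2N)\,vW'(v)\Big)\le0.$$
The integrand is the left-hand side of \eqref{Poh} at $s=u(x)$. It vanishes where $u=1$ and it is positive where $u<1$. Therefore $u\equiv1$.
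\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $|z|^{p'}J_p(z)$ is non-decreasing in $|z|$ for every $p'\ge p$. So (i) follows from Theorem \ref{T3} with exponent $2N$.

If $p>3N-2$, then $J_p$ has a finite moment of any order $q\in(2N-2,p-N)$. As $\theta\uparrow1/2$, the quantities $\int_\theta^1f_\theta$ and $\max f_\theta'$ have positive limits, while $\int_0^1f_\theta=(1-2\theta)/12$ tends to $0$. So (ii) follows from Theorem \ref{T2}.

For (iii), we may assume that $p>2N$. Condition \eqref{Poh} is unchanged when $f$ is multiplied by $\lambda>0$, and it is obvious for $s\ge\theta$. For $s<\theta$, we have $\int_s^1f_\theta\ge(1-2\theta)/12$ and $|f_\theta(s)|\le\theta^2/4$. Hence \eqref{Poh} holds as soon as $3(p-2N)\theta^2<2N(1-2\theta)$, which is true for $\theta$ small.

The last assertion follows from (i) and (ii), since $2N=3N-2=4$ when $N=2$.
\end{proof}

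\end{document}
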